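\documentclass[a4paper,reqno,oneside]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}

\setlist{itemsep=1pt,parsep=0pt,topsep=2pt}
\setlist[enumerate]{leftmargin=*,label=\textup{(\alph*)}}

\let\subset\subseteq
\newcommand{\eps}{\varepsilon}
\newcommand{\va}{\boldsymbol{a}}
\newcommand{\vb}{\boldsymbol{b}}
\newcommand{\vx}{\boldsymbol{x}}
\newcommand{\vy}{\boldsymbol{y}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\rev}[1]{\overleftarrow{#1}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[A short proof for powers of Hamilton cycles]
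{A short proof for powers of Hamilton cycles in pseudorandom graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Allen, B\"ottcher, H\`an, Kohayakawa and Person showed that sufficiently
  pseudorandom graphs with minimum degree at least $\beta pn$ contain the
  $k$th power of a Hamilton cycle. We give a short proof of their theorem
  which treats all $k\ge2$ at once and quotes only Chernoff's inequality.
  The proof needs only $(\eps,p,k-1,k)$-pseudorandomness, and so it also
  confirms a conjecture of these authors. In particular, the $k$th power of
  a Hamilton cycle appears in every $(n,d,\lambda)$-graph with
  $\lambda\ll d^{k+1/2}n^{1/2-k}$.
\end{abstract}

\maketitle

\section{Introduction and results}

Powers of Hamilton cycles are a standard test for methods that embed
spanning subgraphs into sparse graphs. (In the \emph{$k$th power} of a
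cycle, each vertex is joined to the $k$ vertices following it.) For the
random graph $G(n,p)$ the threshold is $n^{-1/k}$. When $k\ge3$ this follows
from a theorem of Riordan~\cite{Riordan}. The case $k=2$ was settled by
Kahn, Narayanan and Park~\cite{KNP}, after work of K\"uhn and
Osthus~\cite{KO} and of Nenadov and \v{S}kori\'c~\cite{NS}, among others.

\subsection{Pseudorandom graphs}

Following Thomason~\cite{Thomason}, one may ask for deterministic conditions
on the edge distribution which force the same subgraphs. A graph is
\emph{$(p,\lambda)$-jumbled} if
$\bigl|e(X,Y)-p|X||Y|\bigr|\le\lambda\sqrt{|X||Y|}$ whenever $X$ and $Y$ are
disjoint vertex sets. The main examples, with $p=d/n$, are the
\emph{$(n,d,\lambda)$-graphs}: the $d$-regular graphs of order $n$ in which
every eigenvalue but the largest has absolute value at most $\lambda$.

Dragani\'c, Montgomery, Munh\'a Correia, Pokrovskiy and
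Sudakov~\cite{DMMPS} proved that $(n,d,\lambda)$-graphs are Hamiltonian when
$\lambda\le\eps pn$ for a small constant $\eps$. Morris~\cite{Morris} proved
that they have a $K_{k+1}$-factor when $\lambda\le\eps p^kn$ and $k+1$
divides $n$. For triangles this had been conjectured by Krivelevich, Sudakov
and Szab\'o~\cite{KSS}, and a construction of Alon~\cite{Alon} shows that it
is sharp up to the value of $\eps$.

For powers of Hamilton cycles, Allen, B\"ottcher, H\`an, Kohayakawa and
Person~\cite{ABHKP} worked with a weaker notion.

\begin{definition}
  Let $\eps>0$ and $0<p<1$. A graph $G$ of order $n$ is
  \emph{$(\eps,p,i,j)$-pseudorandom} if all disjoint $X,Y\subset V(G)$ with
  $|X|\ge\eps p^in$ and $|Y|\ge\eps p^jn$ satisfy
  \begin{equation}\label{eq:pseudo}
    \bigl|e(X,Y)-p|X||Y|\bigr|<\eps p|X||Y|\,.
  \end{equation}
\end{definition}

Their main theorem concerns graphs $G$ of minimum degree at least $\beta pn$,
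with $\eps$ small in terms of $k$ and $\beta$, and has two parts. It gives
the square of a Hamilton cycle if $G$ is $(\eps,p,1,2)$-pseudorandom, and the
$k$th power if $G$ is both $(\eps,p,k-1,2k-1)$-pseudorandom and
$(\eps,p,k,k+1)$-pseudorandom. We know of no proof of this theorem other
than the original one. The sparse blow-up lemma of the same
authors~\cite{Blowup} does not give it, since for maximum degree $2k$ that
lemma requires $\lambda\le\eps p^{3k+1/2}n$.

\subsection{Our results}

We prove the following statement, which was conjectured
in~\cite[Section~6]{ABHKP}.

\begin{theorem}\label{thm:main}
  Given $k\ge2$ and $\beta>0$, there is $\eps>0$ such that for all $0<p<1$
  and $n\ge3$, every $(\eps,p,k-1,k)$-pseudorandom graph of order $n$ and
  minimum degree at least $\beta pn$ contains the $k$th power of a Hamilton
  cycle.
\end{theorem}

For $k=2$ this is the first part of the main theorem of~\cite{ABHKP}. It
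also contains the second part: since $p^{2k-1}\le p^k$, every
$(\eps,p,k-1,2k-1)$-pseudorandom graph is $(\eps,p,k-1,k)$-pseudorandom.

The proof in~\cite{ABHKP} uses two different arguments to connect cliques
and two different absorbers, one of each for $k=2$ and for $k>2$. It also
has a separate greedy extension phase, and it keeps track of the common
neighbourhoods of the ends of paths throughout. Here a single expansion
property of families of cliques yields both the connections and the
absorber, for every $k$. The cycle is then obtained by running one covering
procedure twice.

A $(p,\frac12\eps^2p^{k+1/2}n)$-jumbled graph is
$(\eps,p,k-1,k)$-pseudorandom, because the sets in question satisfy
$\sqrt{|X||Y|}\ge\eps p^{k-1/2}n$. Hence we obtain the following corollary.
For $k\ge3$ the exponent in~\cite{ABHKP} was $3k/2$ instead of $k+1/2$.

\begin{corollary}\label{cor:jumbled}
  Given $k\ge2$ and $\beta>0$, there is $\eps>0$ such that for all $0<p<1$
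  and $n\ge3$, every $(p,\eps p^{k+1/2}n)$-jumbled graph of order $n$ and
  minimum degree at least $\beta pn$ contains the $k$th power of a Hamilton
  cycle. So does every $(n,d,\lambda)$-graph with $d>0$ and
  $\lambda\le\eps d^{k+1/2}n^{1/2-k}$.
\end{corollary}

\subsection{Organisation}

Section~\ref{sec:main} outlines the argument, states the main lemmas and
deduces Theorem~\ref{thm:main} from them. The two lemmas on families of
cliques are proved in Section~\ref{sec:join} and the Covering lemma in
Section~\ref{sec:cover}. Section~\ref{sec:conc} contains some final remarks.

\section{Main lemmas and proof of the main theorem}\label{sec:main}

\subsection{Notation}

Fix $k\ge2$ and, without loss of generality, $0<\beta\le1$. Choose
$\delta$, then $\gamma$, then $\eps$, each positive and sufficiently small
in terms of $k$, $\beta$ and the constants chosen before it. For the rest of
the paper $G=(V,E)$ is a graph as in Theorem~\ref{thm:main}, and
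\[
  \ell=2k^2+1\,,\qquad C=3k\ell^2\,,\qquad
  u=\lceil\delta n\rceil\,,\qquad m=\sqrt\eps\,p^kn\,.
\]

We write $N_X(S)$ for the set of vertices of $X$ adjacent to every vertex of
$S$, and $\deg_X(S)$ for its size. For sets that may overlap we put
$e(X,Y)=\sum_{y\in Y}\deg_X(y)$.

A \emph{$k$-path} is a sequence of distinct vertices in which any two
vertices at most $k$ places apart are adjacent. Juxtaposition denotes
concatenation of sequences, and $\rev P$ is the reverse of $P$. The
\emph{start tuple} of a $k$-path $(v_1,\dots,v_s)$ is $(v_k,\dots,v_1)$ and
its \emph{end tuple} is $(v_{s-k+1},\dots,v_s)$, so both point outwards. A
set $L\subset V(P)$ is \emph{removable} from a $k$-path $P$ if for every
$L'\subset L$ some $k$-path on $V(P)\setminus L'$ has the same start and end
tuples as $P$. For $k$-tuples $\va$ and $\vb$ we write
\[
  \va\to\vb\ \text{ if $\va\,\vb$ is a $k$-path,}\qquad
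  \va\sim\vb\ \text{ if $\rev{\va}\,\vb$ is a $k$-path.}
\]
The relation $\sim$ is symmetric. If $\va_1\to\va_2\to\dots\to\va_s$ and
these tuples are disjoint, then $\va_1\va_2\dots\va_s$ is a $k$-path.

\begin{remark}\label{rem:large}
  We may assume that $G$ is not complete, and then $\eps p^kn\ge2^{-k}$.
  Indeed, suppose that $\eps p^kn\le1$, and let $y$ be a vertex with a
  non-neighbour. We may use~\eqref{eq:pseudo} with $Y=\{y\}$, so $y$ has
  fewer than $\eps n$ non-neighbours. Hence $\eps n>1$ and
  $|N(y)|\ge\eps n$. Taking $X=N(y)$ now gives $p>1/2$, and the claim
  follows. In particular $p^kn$ and $n$ are as large as we like in terms of
  $k$, $\beta$, $\delta$ and $\gamma$, and $pn\ge\sqrt n$.
\end{remark}

From now on pseudorandomness is used only through the following lemma.

\begin{lemma}\label{lem:edges}
  Let $X\subset V$ with $|X|\ge m/p$. Then
  $\frac12p|X||Y|\le e(X,Y)\le2p|X||Y|$ for every $Y\subset V$ with
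  $|Y|\ge m$. Consequently, fewer than $m$ vertices have fewer than
  $\frac12p|X|$ neighbours in $X$, and fewer than $m$ have more than
  $2p|X|$.
\end{lemma}

\begin{proof}
  Let $h=\lceil\eps p^kn\rceil$. By Remark~\ref{rem:large} we have
  $h\le m/10\le p|X|/10$. If $Y'\subset Y$ has size $h$,
  then~\eqref{eq:pseudo} applies to $X\setminus Y'$ and $Y'$, and gives
  \[
    \tfrac9{10}(1-\eps)p|X|h\le e(X,Y')\le(1+\eps)p|X|h+h^2\le2p|X|h\,.
  \]
  Now average over all such $Y'$.
\end{proof}

\subsection{Outline of the proof}

We regard the ordered $k$-cliques of $G$ as the vertices of an auxiliary
graph with adjacency relation $\sim$. The new ingredient is the Joining
lemma. Roughly, it says that this graph has an edge between any
$\gamma p$-fraction and any $\gamma$-fraction of its vertices. After that we
can argue as one does for ordinary paths in an expander.

Suppose that a family of cliques reaches a constant fraction of all cliques
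in $i$ steps. Split it into about $(\gamma p)^{-1/2}$ parts. One part still
reaches a $\gamma p$-fraction in $i$ steps, and hence a constant fraction in
$i+1$ steps. We can start from a family of size $(\gamma p)^{-k^2}$, so after
$\ell$ steps a single clique is left. This is the Spreading lemma. It allows
us to connect almost any two cliques by a $k$-path of bounded length. It also
gives short cycles in the auxiliary graph, and from such a cycle we build an
\emph{absorber}, a short $k$-path from which a prescribed vertex is removable.

Stringing absorbers together gives an almost spanning $k$-path from which a
reservoir $R$ of linear size is removable. The same procedure covers the
leftover vertices by a second $k$-path, borrowing vertices from $R$. We
connect the two paths and remove the borrowed vertices from the first.

Several of these ideas come from earlier work. The reservoir strategy, a form
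of the absorbing method of R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS}, is
that of~\cite{ABHKP,ABKP,KO}, and one lemma already serves for both the
reservoir and the leftover in~\cite{ABHKP}. Our absorber is of the kind used
in these papers and in~\cite{NS}, and we lay it out as Montgomery~\cite{Mont}
does for ordinary paths. The splitting argument, for vertices and with two
parts, appears in the work of Ferber, Nenadov, Noever, Peter and
\v{S}kori\'c~\cite[Section~4]{FNNPS}. Expansion of sets of edges was used to
connect squared paths in random graphs by Fischer, \v{S}kori\'c, Steger and
Truji\'c~\cite{FSST}.

\subsection{Main lemmas}

Let $X\subset V$ with $|X|\ge\gamma pn$. A tuple of at most $k$ vertices of
$X$ is \emph{typical in $X$} if it is a clique and every set $S$ of fewer
than $k$ of its vertices satisfies
\begin{equation}\label{eq:typical}
  (p/2)^{|S|}|X|\le\deg_X(S)\le(2p)^{|S|}|X|\,.
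\end{equation}
Let $K(X)$ be the family of $k$-tuples that are typical in $X$. This notation
always presupposes $|X|\ge\gamma pn$, and then $K(X)$ is not empty (see
Lemma~\ref{lem:branch}). The \emph{weight} of a family $\cA\subset K(X)$ is
\[
  w(\cA)=\frac{|\cA|}{|K(X)|}\,|X|\,.
\]
Thus weight is additive and $K(X)$ has weight $|X|$. Reversing all tuples of
$\cA$ gives a subfamily $\rev\cA$ of $K(X)$ of the same weight.

\begin{lemma}[Joining lemma]\label{lem:join}
  Let $X$ and $Y$ be disjoint, and let $\cA\subset K(X)$ and
  $\cB\subset K(Y)$ both have weight at least $\gamma pn$.
  \begin{enumerate}
  \item\label{join:edge} If $w(\cB)\ge\gamma n$, then some $\va\in\cA$
    satisfies $\va\sim\vb$ for at least $(\gamma p)^{k^2}n^k$ tuples
    $\vb\in\cB$. The same statement holds with $\to$ in place of $\sim$.
  \item\label{join:vertex} If $X\cup Y\subset N(r)$ for a vertex $r$, then
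    $\rev{\va}\,r\,\vb$ is a $k$-path for some $\va\in\cA$ and $\vb\in\cB$.
  \end{enumerate}
\end{lemma}

Let $\cF_1,\dots,\cF_\ell$ be families of $k$-tuples, and let $\ast$ be one
of the relations $\to$ and $\sim$. A $k$-tuple $\va$ \emph{reaches}
$\vb_i\in\cF_i$ if $\va\ast\vb_1\ast\dots\ast\vb_i$ for some
$\vb_1\in\cF_1,\dots,\vb_{i-1}\in\cF_{i-1}$. It \emph{spreads} through
$\cF_1,\dots,\cF_\ell$ under $\ast$ if it reaches at least half of
$\cF_\ell$.

\begin{lemma}[Spreading lemma]\label{lem:spread}
  Let $X_0,\dots,X_\ell$ be disjoint, and for $1\le i\le\ell$ let
  $\cF_i\subset K(X_i)$ have weight at least $\delta^3n$. Under either
  relation, the family of tuples in $K(X_0)$ that do not spread through
  $\cF_1,\dots,\cF_\ell$ has weight less than $\gamma pn$.
\end{lemma}

For each $U\subset V$ with $|U|\ge\delta^2n$, fix a partition into sets
$U^1,\dots,U^\ell$ of size at least $\delta^3n$. We call a $k$-tuple
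\emph{$U$-open} if it spreads through $K(U^1),\dots,K(U^\ell)$ under $\to$.

\begin{lemma}[Connection lemma]\label{lem:connect}
  Let $U,U'\subset V$ have size at least $\delta^2n$.
  \begin{enumerate}
  \item\label{connect:most} If $X$ is disjoint from $U$, then the family of
    tuples in $K(X)$ that are not $U$-open has weight less than $\gamma pn$.
  \item\label{connect:path} If $\va$ is $U$-open, $\va'$ is $U'$-open, and
    $\va$, $\va'$, $U$, $U'$ are disjoint, then there is a sequence $Q$ of
    $2k\ell$ vertices of $U\cup U'$ such that $\va\,Q\,\rev{\va'}$ is a
    $k$-path.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Part~\ref{connect:most} is a case of Lemma~\ref{lem:spread}.
  For~\ref{connect:path}, let $\cB$ and $\cB'$ be the families reached by
  $\va$ and $\va'$ in the last parts of $U$ and $U'$. Both have weight at
  least $\delta^3n/2\ge\gamma n$. By Lemma~\ref{lem:join}\ref{join:edge},
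  applied to $\rev\cB$ and $\rev{\cB'}$, there are $\vb\in\cB$ and
  $\vb'\in\cB'$ such that $\vb\,\rev{\vb'}$ is a $k$-path. Follow the
  $k$-path from $\va$ to $\vb$, and then the one from $\va'$ to $\vb'$
  backwards.
\end{proof}

The last main lemma builds both of our long paths. It covers a given set $L$
with the help of a large set $S$, which it nearly uses up. A further set $T$
is kept for the few vertices of $L$ that run out of neighbours in $S$.

\begin{lemma}[Covering lemma]\label{lem:cover}
  Let $L,S,T\subset V$ be disjoint, with $|S|\ge2C|L|+6u$ and
  $\deg_T(v)\ge\delta pn$ for all $v\in L$. Let $U$ and $U'$ be sets of size
  $u$ disjoint from $S\cup T$. Then there is a $k$-path $P$ in
  $L\cup S\cup T$ such that
  \begin{enumerate}
  \item $P$ contains all of $L$ and all but at most $6u$ vertices of $S$,
  \item $L$ is removable from $P$, and
  \item the start tuple of $P$ is $U$-open, the end tuple is $U'$-open, and
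    both lie in $S\cup T$.
  \end{enumerate}
\end{lemma}

Note that $U$ and $U'$ are allowed to lie inside $L$.

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
  Independently put each vertex into $T_1$ with probability $2\delta/\beta$,
  into $T_2$ with the same probability, and otherwise into neither. By
  Chernoff's inequality~\cite[Corollary~2.3]{JLR}, a binomial variable of
  mean $\mu$ differs from $\mu$ by at least $\mu/2$ with probability at most
  $2e^{-\mu/12}$. The $2n+2$ variables $|T_i|$ and $\deg_{T_i}(v)$ have mean
  at least $2\delta pn\ge2\delta\sqrt n$. So we can fix disjoint sets $T_1$
  and $T_2$ with
  \[
    |T_i|\le3\delta n/\beta\qquad\text{and}\qquad
    \deg_{T_i}(v)\ge\delta pn\quad\text{for all }v\in V\,.
  \]
  Choose a set $R$ of size $\lfloor n/(4C)\rfloor$ with
  $T_2\subset R\subset V\setminus T_1$. Partition $R\setminus T_2$ into sets
  $U_1,U_1',U_2,U_2'$ of size $u$ and a remainder $S_2$, and let
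  $S_1=V\setminus(R\cup T_1)$.

  We have $|S_1|\ge n/2+6u\ge2C|R|+6u$. Let $P_1$ be the $k$-path given by
  Lemma~\ref{lem:cover} for the sets $R,S_1,T_1,U_1,U_1'$. The leftover
  $L=V\setminus V(P_1)$ is disjoint from $R$ and has size at most
  $6u+3\delta n/\beta$. As $\delta$ is small,
  $|S_2|\ge n/(5C)\ge2C|L|+6u$. Let $P_2$ be the $k$-path given by
  Lemma~\ref{lem:cover} for the sets $L,S_2,T_2,U_2,U_2'$.

  The start and end tuples of $P_1$ lie outside $R$, and those of $P_2$ lie
  in $S_2\cup T_2$. So by Lemma~\ref{lem:connect}\ref{connect:path} we can
  connect the end of $P_1$ to the start of $P_2$ by a sequence $Q$ in
  $U_1'\cup U_2$, and the end of $P_2$ to the start of $P_1$ by a sequence
  $Q'$ in $U_2'\cup U_1$. The sequence $QP_2Q'$ has no repeated vertex,
  contains $L$, and meets $P_1$ only in $R$. Since $R$ is removable from
  $P_1$, there is a $k$-path $P_1^*$ on $V\setminus V(QP_2Q')$ with the same
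  start and end tuples as $P_1$. Read cyclically, $P_1^*QP_2Q'$ is the $k$th
  power of a Hamilton cycle.
\end{proof}

\section{Proof of Lemma~\ref{lem:join} and Lemma~\ref{lem:spread}}
\label{sec:join}

\subsection{The Joining lemma}

We shall pick the entries of $\va$ one at a time, and each time discard the
members of $\cB$ that lack the required adjacencies. The following notion
measures what is left.

For a family $\cB$ of $h$-tuples and a tuple $\vx$ of length at most $h$, let
$\cB(\vx)=\{\vy\colon\vx\,\vy\in\cB\}$. We call $\cB$
\emph{$(d_1,\dots,d_h)$-branching} if there are at least $d_1$ vertices $b$
for which $\cB(b)$ is $(d_2,\dots,d_h)$-branching. For $h=0$, branching
means non-empty. A $(d_1,\dots,d_h)$-branching family has at least
$d_1\cdots d_h$ members. Put $c=2^{-k^2}/(2k)$.

\begin{lemma}\label{lem:branch}
  If $|X|\ge\gamma pn$, then $K(X)\ne\emptyset$, and every $\cA\subset K(X)$
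  of weight $w>0$ is $(cw,cpw,\dots,cp^{k-1}w)$-branching.
\end{lemma}

\begin{proof}
  For $1\le j\le k$ let $D_j=(2p)^{j-1}|X|$. A typical $(j-1)$-tuple $\vx$
  has between $(p/2)^{j-1}|X|$ and $D_j$ common neighbours in $X$. Such a
  neighbour extends $\vx$ to a typical $j$-tuple provided that it has between
  $\frac p2\deg_X(S)$ and $2p\deg_X(S)$ neighbours in $N_X(S)$, for each set
  $S$ of at most $k-2$ vertices of $\vx$. These sets satisfy
  $\deg_X(S)\ge(p/2)^{k-2}\gamma pn\ge m/p$. By Lemma~\ref{lem:edges}, at most
  $2^km\le\frac12(p/2)^{j-1}|X|$ vertices fail the condition. Thus $\vx$ has
  between $2^{1-2j}D_j$ and $D_j$ typical extensions, and
  $|K(X)|\ge2^{-k^2}D_1\cdots D_k$. With $\theta=cw/|X|$ we get
  $|\cA|\ge2k\theta D_1\cdots D_k$.

  We claim that if $\vx$ is a $j$-tuple and $\cA(\vx)$ is not
  $(\theta D_{j+1},\dots,\theta D_k)$-branching, then
  $|\cA(\vx)|\le(k-j)\theta D_{j+1}\cdots D_k$. This is trivial for $j=k$,
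  and we use downward induction. At most $D_{j+1}$ vertices $x$ have
  $\cA(\vx\,x)\neq\emptyset$. For fewer than $\theta D_{j+1}$ of them
  $\cA(\vx\,x)$ is $(\theta D_{j+2},\dots,\theta D_k)$-branching, and each of
  these contributes at most $D_{j+2}\cdots D_k$ members. Each of the others
  contributes at most $(k-j-1)\theta D_{j+2}\cdots D_k$. This proves the
  claim. The case $j=0$ shows that $\cA$ is
  $(\theta D_1,\dots,\theta D_k)$-branching, and $\theta D_j\ge cp^{j-1}w$.
\end{proof}

Let $s_i=c\gamma(p/4)^in$, and note that $s_k\ge m$ and $s_{k-1}\ge m/p$.
Write $\cB[a,j]$ for the family of those members of $\cB$ whose first $j$
entries are all adjacent to the vertex $a$.

\begin{lemma}\label{lem:restrict}
  Let $0\le j\le h\le k$, and let $\cB$ be $(d_1,\dots,d_h)$-branching with
  $d_1,\dots,d_j\ge s_{k-1}$. Then, with fewer than $s_{k+1-j}$ exceptional
  vertices $a$, the family $\cB[a,j]$ is
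  $(\frac p4d_1,\dots,\frac p4d_j,d_{j+1},\dots,d_h)$-branching.
\end{lemma}

\begin{proof}
  We use induction on $j$. For $j=0$ there are no exceptions. For $j\ge1$,
  let $B$ be the set of vertices $b$ such that $\cB(b)$ is
  $(d_2,\dots,d_h)$-branching, and suppose that the set $A$ of exceptional
  vertices has size at least $s_{k+1-j}$. Since $|B|\ge d_1\ge m/p$ and
  $|A|\ge m$, Lemma~\ref{lem:edges} gives at least $\frac p2|A||B|$ adjacent
  pairs $(a,b)\in A\times B$. Discard such a pair if $a$ is exceptional for
  $\cB(b)$ and $j-1$. By induction each $b$ loses fewer than
  $s_{k+2-j}\le\frac p4|A|$ pairs. So at least $\frac p4|A||B|$ pairs remain,
  and some $a\in A$ is the first entry of at least $\frac p4d_1$ of them. For
  each of these pairs $\cB[a,j](b)=\cB(b)[a,j-1]$ has the required branching.
  Hence $a$ is not exceptional, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:join}]
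  For $0\le i\le k$ let $\sigma_i$ be the sequence $s_i,\dots,s_{k-1}$
  followed by $i$ copies of $s_k$. For $1\le i\le k$,
  Lemma~\ref{lem:restrict} with $j=k+1-i$ gives the following.
  \begin{itemize}
  \item[($\star$)] If $\cB'$ is $\sigma_{i-1}$-branching, then every set of
    at least $s_i$ vertices contains a vertex $a$ such that $\cB'[a,k+1-i]$
    is $\sigma_i$-branching.
  \end{itemize}
  By Lemma~\ref{lem:branch}, the family $\cA$ is $(s_1,\dots,s_k)$-branching.
  So we can build a tuple $\va=(a_1,\dots,a_k)\in\cA$ entry by entry, with at
  least $s_i$ choices for $a_i$ whatever the earlier choices were.

  In case~\ref{join:edge}, the family $\cB_0=\cB$ is $\sigma_0$-branching by
  Lemma~\ref{lem:branch}. For $i=1,\dots,k$ use~($\star$) to choose $a_i$ so
  that $\cB_i=\cB_{i-1}[a_i,k+1-i]$ is $\sigma_i$-branching. If
  $\vb\in\cB_k$, then $a_ib_j$ is an edge whenever $i+j\le k+1$. Since $\va$
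  and $\vb$ are disjoint cliques, this says that $\va\sim\vb$. Moreover
  $|\cB_k|\ge s_k^k\ge(\gamma p)^{k^2}n^k$, because $\gamma\le c4^{-k}$ and
  $k\ge2$. For the relation $\to$, apply this to $\rev\cA$.

  In case~\ref{join:vertex}, the family $\cB_1=\cB$ is $\sigma_1$-branching
  by Lemma~\ref{lem:branch}. For $i=2,\dots,k$ use~($\star$) and
  $s_{i-1}\ge s_i$ to choose $a_{i-1}$ so that
  $\cB_i=\cB_{i-1}[a_{i-1},k+1-i]$ is $\sigma_i$-branching. Take any
  available $a_k$ and any $\vb\in\cB_k$. Then $a_ib_j$ is an edge whenever
  $i+j\le k$, so $\rev{\va}\,r\,\vb$ is a $k$-path.
\end{proof}

\subsection{The Spreading lemma}

We say that a family reaches a tuple if one of its members does.

\begin{proof}[Proof of Lemma~\ref{lem:spread}]
  Let $\cA\subset K(X_0)$ have weight at least $\gamma pn$. We must show that
  some member of $\cA$ spreads. Put $t=\lceil(\gamma p)^{-1/2}\rceil$. For
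  $i=1,\dots,\ell$ we find a family $\cA_i\subset\cA$ with
  $|\cA_i|\le t^{\ell-i}$ which reaches at least half of $\cF_i$. Then
  $\cA_\ell$ consists of a single tuple, and this tuple spreads. Note that
  half of $\cF_i$ has weight at least $\delta^3n/2\ge\gamma n$.

  We build $\cA_1$ greedily. As long as more than half of $\cF_1$ is
  unreached, Lemma~\ref{lem:join}\ref{join:edge} gives a member of $\cA$
  which reaches at least $(\gamma p)^{k^2}n^k$ new tuples. Since
  $|\cF_1|\le n^k$, we stop after at most $(\gamma p)^{-k^2}\le t^{\ell-1}$
  steps.

  Given $\cA_i$ with $i<\ell$, split it into $t$ parts of size at most
  $t^{\ell-i-1}$. One of these, which we call $\cA_{i+1}$, reaches a
  subfamily of $\cF_i$ of weight at least
  \[
    \frac{\delta^3n}{2t}\ge\frac{\delta^3\sqrt{\gamma p}}{4}\,n\ge\gamma pn\,.
  \]
  By Lemma~\ref{lem:join}\ref{join:edge}, the part of $\cF_{i+1}$ not reached
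  by $\cA_{i+1}$ has weight less than $\gamma n$. So $\cA_{i+1}$ reaches at
  least half of $\cF_{i+1}$.
\end{proof}

\section{Proof of Lemma~\ref{lem:cover}}\label{sec:cover}

We first construct an absorber for one vertex $r$. It consists of a cycle of
cliques passing through $r$, together with $k$-paths that cross the cycle
like the rungs of a ladder (see Figure~\ref{fig:absorber}). There are two
ways to zigzag along the ladder, and exactly one of them uses $r$.

\begin{lemma}[Absorber lemma]\label{lem:absorber}
  Let $W,U,U'\subset V$ have size at least $\delta n$, with $W$ disjoint from
  $U\cup U'$. Let $r\notin W$ be a vertex with $\deg_W(r)\ge\delta pn/2$.
  Then $W\cup\{r\}$ contains a $k$-path $H$ on at most $C$ vertices from
  which $\{r\}$ is removable. Its start tuple is $U$-open, its end tuple is
  $U'$-open, and both lie in $W$.
\end{lemma}

\begin{figure}[ht]
  \centering
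  \begin{tikzpicture}[x=1.7cm,y=0.9cm,
      cl/.style={draw,rounded corners,inner sep=3pt}]
    \node[cl] (a0) at (-0.3,0) {$\va_0$};
    \node[cl] (a1) at (1,1) {$\va_1$};
    \node[cl] (a2) at (2,1) {$\va_2$};
    \node[cl] (a3) at (3,1) {$\va_3$};
    \node[cl] (a4) at (4.3,0) {$\va_4$};
    \node[cl] (a5) at (3,-1) {$\va_5$};
    \node[cl] (a6) at (2,-1) {$\va_6$};
    \node[cl] (a7) at (1,-1) {$\va_7$};
    \node[circle,fill,inner sep=1.5pt,label=below:$r$] (r) at (0.35,-0.5) {};
    \draw (a0)--(a1)--(a2)--(a3)--(a4)--(a5)--(a6)--(a7)--(r)--(a0);
    \draw[line width=2pt] (a1)--node[right]{$P_1$}(a7);
    \draw[line width=2pt] (a2)--node[right]{$P_2$}(a6);
    \draw[line width=2pt] (a3)--node[right]{$P_3$}(a5);
  \end{tikzpicture}
  \caption{The absorber, drawn with three rungs instead of $\ell$. A thin
    line between two cliques stands for the relation $\sim$.}
  \label{fig:absorber}
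\end{figure}

\begin{proof}
  Choose the following disjoint subsets of $W$. First take
  $X_0,X_{2\ell+1}\subset N(r)$ of size $\lceil\delta^2pn\rceil$. Then take
  sets $X_1,\dots,X_{2\ell}$, and sets $U_i$ for $1\le i\le2\ell+1$ with
  $i\ne\ell+1$, all of size $\lceil\delta^2n\rceil$. Put $U_0=U$ and
  $U_{\ell+1}=U'$. For $0\le i\le2\ell+1$ let $\cF_i$ be the family of
  $U_i$-open tuples in $K(X_i)$. By
  Lemma~\ref{lem:connect}\ref{connect:most} we have
  $w(\cF_i)\ge|X_i|-\gamma pn$, which is at least $\delta^3n$ when
  $1\le i\le2\ell$.

  We now use the relation $\sim$. Let $\cA$ consist of the tuples in $\cF_0$
  that spread through $\cF_1,\dots,\cF_\ell$, and let $\cB$ consist of the
  tuples in $\cF_{2\ell+1}$ that spread through
  $\cF_{2\ell},\dots,\cF_{\ell+1}$. By Lemma~\ref{lem:spread} both families
  have weight at least $\delta^2pn-2\gamma pn\ge\gamma pn$. So
  Lemma~\ref{lem:join}\ref{join:vertex} gives $\va_0\in\cA$ and
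  $\va_{2\ell+1}\in\cB$ such that $\rev{\va_0}\,r\,\va_{2\ell+1}$ is a
  $k$-path. Next apply Lemma~\ref{lem:join}\ref{join:edge} to the part of
  $\cF_\ell$ reached by $\va_0$ and the part of $\cF_{\ell+1}$ reached by
  $\va_{2\ell+1}$, which both have weight at least $\gamma n$. Since $\sim$
  is symmetric, we obtain tuples $\va_i\in\cF_i$ with
  \[
    \va_0\sim\va_1\sim\dots\sim\va_{2\ell+1}\,.
  \]

  For $1\le i\le\ell$, Lemma~\ref{lem:connect}\ref{connect:path} gives a
  $k$-path $P_i=\va_i\,Q_i\,\rev{\va_{2\ell+2-i}}$ with $Q_i$ in
  $U_i\cup U_{2\ell+2-i}$. These paths are disjoint from each other and from
  $\va_0$, $\va_{\ell+1}$ and $r$. Recall that $\ell$ is odd, and consider
  \[
    H=\rev{\va_0}\;r\;\rev{P_1}\,P_2\,\rev{P_3}\cdots\rev{P_\ell}\;\va_{\ell+1}
    \qquad\text{and}\qquad
    H'=\rev{\va_0}\;P_1\,\rev{P_2}\,P_3\cdots P_\ell\;\va_{\ell+1}\,.
  \]
  Apart from $\rev{\va_0}\,r\,\va_{2\ell+1}$, every junction between
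  consecutive pieces has the form $\rev{\va_i}\,\va_j$ with $|i-j|=1$. So $H$
  and $H'$ are $k$-paths. Both have start tuple $\va_0$ and end tuple
  $\va_{\ell+1}$, and $V(H')=V(H)\setminus\{r\}$. Finally, $H$ has
  $1+k(2\ell+2)+2k\ell^2\le C$ vertices.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cover}]
  We build $P$ in rounds, adding one absorber in each. Let
  $F=S\setminus V(P)$. At the beginning of every round we shall have
  $|F|\ge5u$. Initially $P$ is empty and we put $Z=\emptyset$. At the
  beginning of every later round the end tuple of $P$ will be $Z$-open for a
  set $Z\subset F$ of size $u$.

  In each round, choose disjoint sets $W,Y,Z^-,Z^+\subset F\setminus Z$ of
  size $u$. In the first round replace $Z^-$ by $U$. If $|F|<6u$, replace
  $Z^+$ by $U'$ and declare this round to be the last. Then select a vertex
  $r$ by the first of the following rules that applies.
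  \begin{enumerate}[label=\textup{(\roman*)}]
  \item If some vertex of $L\setminus V(P)$ has at least $pu/2$ neighbours in
    $W$, let $r$ be such a vertex.
  \item\label{rule:T} If $L\setminus V(P)\ne\emptyset$, let $r$ be any vertex
    of this set, and add $T\setminus V(P)$ to $W$.
  \item Let $r\in Y$ have at least $pu/2$ neighbours in $W$. Such a vertex
    exists by Lemma~\ref{lem:edges}.
  \end{enumerate}
  When rule~\ref{rule:T} is first used we have $|L\setminus V(P)|<m$ by
  Lemma~\ref{lem:edges}. So it is used in fewer than $m$ rounds. Only the
  absorbers of these rounds meet $T$, and therefore $P$ never contains more
  than $Cm\le\delta pn/2$ vertices of $T$. It follows that
  $\deg_W(r)\ge\delta pn/2$ under all three rules.

  By Lemma~\ref{lem:absorber} there is an absorber $H$ for $r$ in
  $W\cup\{r\}$ whose start tuple is $Z^-$-open and whose end tuple is
  $Z^+$-open. In the first round set $P=H$. In later rounds replace $P$ by
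  $PQH$, where $Q$ is the sequence in $Z\cup Z^-$ given by
  Lemma~\ref{lem:connect}\ref{connect:path}. The round adds at most
  $C+2k\ell\le2C\le u$ vertices to $P$. So unless it was the last round, we
  still have $|F|\ge5u$ and $Z^+\subset F$, and we continue with $Z=Z^+$.

  Since $P$ grows in each round, the process ends, and then $|F|<6u$. As
  $|S|\ge2C|L|+6u$, there are more than $|L|$ rounds, and the first $|L|$ of
  them cover $L$. The start and end tuples of $P$ are as required by the
  choices made in the first and last rounds. Finally, the vertices of $L$ lie
  in distinct absorbers. Each can be removed without changing the first or
  last $k$ vertices of its absorber, so $L$ is removable from $P$.
\end{proof}

\section{Concluding remarks}\label{sec:conc}

\paragraph{\bf Connecting prescribed cliques}
The Connection lemma of~\cite{ABHKP} applies to any two cliques with large
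enough common neighbourhoods. Lemma~\ref{lem:connect} applies only to almost
all cliques, and gives no local description of the exceptions. This is enough
because we always choose the set in which a path will be continued before we
choose the end tuple of the path. We have not considered the counting version
and the deterministic algorithm which accompany the main theorem
of~\cite{ABHKP}.

\medskip

\paragraph{\bf The pseudorandomness requirement}
Corollary~\ref{cor:jumbled} is within a factor $\sqrt p$ of the condition
$\lambda\le\eps p^kn$ under which Morris~\cite{Morris} finds a
$K_{k+1}$-factor. We do not know whether that condition already forces the
$k$th power of a Hamilton cycle. Our argument does not reach it, since
Lemma~\ref{lem:restrict} needs edges between sets of sizes about $p^{k-1}n$
and $p^kn$.

\begin{thebibliography}{99}

\bibitem{Blowup}
P.~Allen, J.~B\"ottcher, H.~H\`an, Y.~Kohayakawa, and Y.~Person,
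\emph{Blow-up lemmas for sparse graphs}, arXiv:1612.00622.

\bibitem{ABHKP}
P.~Allen, J.~B\"ottcher, H.~H\`an, Y.~Kohayakawa, and Y.~Person,
\emph{Powers of Hamilton cycles in pseudorandom graphs},
Combinatorica \textbf{37} (2017), 573--616; arXiv:1402.0984.

\bibitem{ABKP}
P.~Allen, J.~B\"ottcher, Y.~Kohayakawa, and Y.~Person,
\emph{Tight Hamilton cycles in random hypergraphs},
Random Structures Algorithms \textbf{46} (2015), 446--465.

\bibitem{Alon}
N.~Alon, \emph{Explicit Ramsey graphs and orthonormal labelings},
Electron. J. Combin. \textbf{1} (1994), R12.

\bibitem{DMMPS}
N.~Dragani\'c, R.~Montgomery, D.~Munh\'a Correia, A.~Pokrovskiy, and
B.~Sudakov, \emph{Hamiltonicity of expanders: optimal bounds and
applications}, arXiv:2402.06603.

\bibitem{FNNPS}
A.~Ferber, R.~Nenadov, A.~Noever, U.~Peter, and N.~\v{S}kori\'c,
\emph{Robust Hamiltonicity of random directed graphs},
J. Combin. Theory Ser. B \textbf{126} (2017), 1--23; arXiv:1410.2198.

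\bibitem{FSST}
M.~Fischer, N.~\v{S}kori\'c, A.~Steger, and M.~Truji\'c,
\emph{Triangle resilience of the square of a Hamilton cycle in random
graphs}, J. Combin. Theory Ser. B \textbf{152} (2022), 171--220.

\bibitem{JLR}
S.~Janson, T.~{\L}uczak, and A.~Ruci\'nski, \emph{Random graphs},
Wiley, New York, 2000.

\bibitem{KNP}
J.~Kahn, B.~Narayanan, and J.~Park,
\emph{The threshold for the square of a Hamilton cycle},
Proc. Amer. Math. Soc. \textbf{149} (2021), 3201--3208.

\bibitem{KSS}
M.~Krivelevich, B.~Sudakov, and T.~Szab\'o,
\emph{Triangle factors in sparse pseudo-random graphs},
Combinatorica \textbf{24} (2004), 403--426.

\bibitem{KO}
D.~K\"uhn and D.~Osthus, \emph{On P\'osa's conjecture for random graphs},
SIAM J. Discrete Math. \textbf{26} (2012), 1440--1457.

\bibitem{Mont}
R.~Montgomery, \emph{Embedding bounded degree spanning trees in random
graphs}, arXiv:1405.6559.

\bibitem{Morris}
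P.~Morris, \emph{Clique factors in pseudorandom graphs}, arXiv:2101.05092.

\bibitem{NS}
R.~Nenadov and N.~\v{S}kori\'c, \emph{Powers of Hamilton cycles in random
graphs and tight Hamilton cycles in random hypergraphs},
Random Structures Algorithms \textbf{54} (2019), 187--208; arXiv:1601.04034.

\bibitem{Riordan}
O.~Riordan, \emph{Spanning subgraphs of random graphs},
Combin. Probab. Comput. \textbf{9} (2000), 125--148.

\bibitem{RRS}
V.~R\"odl, A.~Ruci\'nski, and E.~Szemer\'edi,
\emph{A Dirac-type theorem for $3$-uniform hypergraphs},
Combin. Probab. Comput. \textbf{15} (2006), 229--251.

\bibitem{Thomason}
A.~Thomason, \emph{Pseudo-random graphs}, Random graphs '85,
North-Holland Math. Stud., vol.~144, North-Holland, Amsterdam, 1987,
pp.~307--331.

\end{thebibliography}

\end{document}
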